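# Conservation laws and a short proof of regularity for the Gastel–Neff Cosserat system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Liu and Xiang proved smoothness and $W^{2,p}$ estimates, in all dimensions, for solutions of the flat Cosserat system whose gradients have small Morrey norm. We give a short proof of both results. The whole system, including its critical coupling term, is a pair of conservation laws. In this form it needs only the John–Nirenberg inequality, a covering argument and classical linear theory. The proof also improves the $W^{2,p}$ bound from quadratic to linear in the forcing term.

## 1. Introduction

Let $N\ge n\ge2$, and let $B_r\subset\mathbb R^n$ be the ball of radius $r$ about $0$. The unknown is $u=(m,R)\in W^{1,2}(B_1,\mathbb R^N\times SO(N))$. Matrices carry the Frobenius norm, and a repeated index $k$ is summed from $1$ to $n$.

Fix material constants $\mu_1,\mu_2,\kappa>0$. For $X\in\mathbb R^{N\times N}$, let $\pi_nX$ be the matrix of its first $n$ columns, and let
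$$\mathbb P^2X=\mu_1\operatorname{dev}\operatorname{sym}X+\mu_2\operatorname{skew}X+\tfrac{\kappa}{N}(\operatorname{tr}X)I .$$
For $\xi\in\mathbb R^{N\times n}$ put $\mathcal C\xi=2\pi_n\mathbb P^2(\xi|0)$. Then $\langle\mathcal C\xi,\xi\rangle\ge2\min(\mu_1,\mu_2,\kappa)|\xi|^2$. The stress is
$$S=(S_1|\cdots|S_n)=R\,\mathcal C(R^T\nabla m-E),\qquad E=\pi_nI .$$
Write $\Omega_k=-R\,\partial_kR^T=(\partial_kR)R^T$, and $a\wedge b=\frac14(ab^T-ba^T)$ for $a,b\in\mathbb R^N$. The system of [GN, GLX] is
$$\operatorname{Div}S=0,\qquad \Delta R-\Omega_k\partial_kR-(\partial_km\wedge S_k)R=f, \tag{1}$$
in the sense of distributions. In those papers $\partial_km\wedge S_k$ is written $\operatorname{skew}(\nabla m\circ S)$. The relevant Morrey norm is
$$\|g\|_{M^{2,n-2}}^2=\sup_{x\in B_1,\ 0<r<2}\ r^{2-n}\int_{B_r(x)\cap B_1}|g|^2 .$$
As in [GLX], dependence on the fixed material constants is not displayed.

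**Theorem.** *There is $\varepsilon=\varepsilon(n,N)>0$ with the following property. Let $n/2<p<\infty$ and $f\in L^p(B_1,\mathbb R^{N\times N})$. Let $(m,R)$ be a weak solution of (1) with*
$$\|\nabla m\|_{M^{2,n-2}}\le\varepsilon,\qquad\|\nabla R\|_{M^{2,n-2}}\le\varepsilon .$$
*Then $(m,R)\in W^{2,p}(B_{1/2})$ and, with $\bar m$ the mean of $m$ on $B_{1/2}$,*
$$\|m-\bar m\|_{W^{2,p}(B_{1/2})}+\|R\|_{W^{2,p}(B_{1/2})}\le C(n,N,p)\big(1+\|f\|_{L^p(B_1)}\big). \tag{2}$$
*If $f=0$, then $(m,R)$ is smooth in $B_{1/2}$.*

### Previous results

Gastel and Neff [GN] proved that all weak solutions are smooth when $n=2$, $N=3$ and $f=0$. Guo, Liu and Xiang [GLX, Theorems 1.1 and 1.2] proved the theorem above with $(1+\|f\|_{L^p})^2$ on the right of (2). Their estimate is printed with $m$ in place of $m-\bar m$. A normalization of $m$ must be understood there, since $(a,I)$ is a solution with $f=0$ for every constant vector $a$.

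To my knowledge, [GLX] contains the only previous proof in higher dimensions. It uses:

- the Rivière–Struwe Coulomb gauge in Morrey spaces [RS];
- the div–curl lemma and Hardy–BMO duality;
- Hodge decompositions for both equations;
- Sharp's embedding of $h^1\cap M^{1,n-2}$ into $H^{-1}$ [S];
- two theorems of Adams on Riesz potentials.

It runs three decay iterations, followed by an iteration on the integrability exponent.

For harmonic maps and Rivière's system, without the coupling to $m$, the $L^p$ theory is developed in [ST, S, Mos]. For harmonic maps into homogeneous targets, Appolloni and Sharp [AS] prove regularity under BMO smallness, using Hardy–BMO duality.

### What is new

The proof below uses none of the tools in this list, and has a single decay iteration. It rests on three observations.

1. The coupling term, regarded in [GLX] as an obstruction to conservation laws, is part of one. Consequently (1) is a constant-coefficient system with a divergence-form error, and the Cauchy–Schwarz inequality controls that error.
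2. Once $R$ is continuous, the system is linear and triangular. Any Hölder exponent therefore suffices, and no sharp Morrey decay is needed.
3. It is enough to treat forces of size one. A covering by cubes adapted to $f$ then gives the linear bound (2), which is stronger than the bound in [GLX].

The use of Noether currents for regularity goes back to Hélein [H]. Here the currents express the classical balance of force and angular momentum in Cosserat mechanics. The BMO decay argument in Lemma 2 adapts the argument of Chang, Wang and Yang [CWY] for harmonic maps into spheres. See [DF] for a recent two-dimensional version with forcing terms.

## 2. Classical tools

Let $Q_r(x)=x+(-r,r)^n$ and $Q_r=Q_r(0)$. All cubes are of this form. With $w_Q$ the mean of $w$ on $Q$, put
$$\operatorname{osc}(w,Q)=\frac1{|Q|}\int_Q|w-w_Q|,\qquad [w]_Q=\sup_{Q'\subset Q}\operatorname{osc}(w,Q').$$
A bounded coefficient tensor $A$, not necessarily symmetric, is *elliptic* if $\langle A\xi,\xi\rangle\ge\lambda|\xi|^2$ for some $\lambda>0$.

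We use Vitali's covering lemma, the Hardy–Littlewood maximal theorem, the interior $W^{2,p}$ estimate for $\Delta$, linear Schauder theory, and the following textbook facts. See [GM, Chapters 4–7] and [Mor, Chapter 6].

**(A) John–Nirenberg and Campanato.** We have $\|w-w_{Q_1}\|_{L^2(Q_1)}\le C[w]_{Q_1}$. If $0<\alpha<1$ and $[w]_{Q_r(x)}\le Kr^\alpha$ for all $x\in Q_{1/2}$ and $r\le\frac12$, then $[w]_{C^{0,\alpha}(Q_{1/2})}\le CK$.

**(B) Constant coefficients.** Let $\mathcal L=\operatorname{Div}(A\nabla\,\cdot\,)$ with $A$ constant and elliptic. Then $\mathcal L$ has a fundamental matrix $\Gamma\in W^{1,1}_{\rm loc}(\mathbb R^n)$. If $h\in L^1(Q_1)$ and $\mathcal Lh=0$, then $h$ is smooth and $\sup_{Q_{1/2}}|\nabla h|\le C\|h\|_{L^1(Q_1)}$. (We need this only for a direct sum of a Lamé operator and Laplacians, where $\Gamma$ is explicit.)

**(C) Continuous coefficients.** Let $A$ be elliptic and uniformly continuous on $Q_{2r}$, and let $2<q<\infty$. If $w\in W^{1,2}(Q_{2r})$ solves $\operatorname{Div}(A\nabla w)=\operatorname{Div}F+g$, then
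$$\|\nabla w\|_{L^q(Q_r)}\le C\big(\|w\|_{L^2(Q_{2r})}+\|F\|_{L^q(Q_{2r})}+\|g\|_{L^{nq/(n+q)}(Q_{2r})}\big).$$
The constant depends only on the dimensions, $q$, $r$, $\lambda$, $\sup|A|$ and the modulus of continuity of $A$.

## 3. The conservation laws

In Sections 3–5, $E$ may be any constant $N\times n$ matrix. The system (1) then has two symmetries.

- **Rigid motions.** For $P\in SO(N)$ and $a\in\mathbb R^N$, replace $(m,R,f)$ by $(P(m-a),PR,Pf)$. This is an isometry of $\mathbb R^N\times\mathbb R^{N\times N}$, and it can move any given value of $u$ to $u_0:=(0,I)$.
- **Rescaling $Q_r(x)$ to $Q_1$.** Replace $u$, $E$, $f$ by $u(x+r\,\cdot)$, $rE$, $r^2f(x+r\,\cdot)$.

Define the constant-coefficient elliptic operator $\mathcal Lu=(\operatorname{Div}\mathcal C\nabla m,\ \Delta R)$.

**Lemma 1.** *Every weak solution of (1) satisfies*
$$\partial_k\big((\partial_kR)R^T\big)=\partial_km\wedge S_k+fR^T. \tag{3}$$
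*Moreover,*
$$\mathcal Lu=\operatorname{Div}F+g,\qquad |F|\le C(n,N)\,|u-u_0|\,(|\nabla u|+|E|),\qquad |g|=|f|. \tag{4}$$

*Proof.* Test the second equation of (1) with $\varphi R$, where $\varphi$ is a smooth, compactly supported matrix field. This is allowed by mollification, because $\varphi R\in W^{1,2}\cap L^\infty$ and all terms other than $\Delta R$ are in $L^1$. The effect is to multiply the equation on the right by $R^T$. Now
$$(\Delta R)R^T=\partial_k\Omega_k-\partial_kR\,\partial_kR^T,\qquad \Omega_k(\partial_kR)R^T=\Omega_k\Omega_k=-\partial_kR\,\partial_kR^T .$$
The quadratic terms cancel, which gives (3).

Since $S\in L^2$ is divergence free and $m\in W^{1,2}$, we have $\partial_km\wedge S_k=\partial_k(m\wedge S_k)$. So (1) becomes the pair of conservation laws
$$\operatorname{Div}S=0,\qquad \operatorname{Div}J=fR^T,\qquad\text{where } J_k=(\partial_kR)R^T-m\wedge S_k .$$
Hence $\mathcal Lu=\operatorname{Div}F+g$ with
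$$F=\big(\mathcal C(\nabla m-E)-S,\ \nabla R-J\big),\qquad g=(0,fR^T).$$
The bound on $F$ follows from $|S|\le C(|\nabla m|+|E|)$ and the identities
$$\begin{aligned}
\mathcal C(\nabla m-E)-S&=(I-R)\,\mathcal C(\nabla m-E)+R\,\mathcal C\big((I-R^T)\nabla m\big),\\
\partial_kR-J_k&=(\partial_kR)(I-R^T)+m\wedge S_k .\qquad\square
\end{aligned}$$

## 4. Hölder continuity

Fix $p>n/2$ and define $s$ by
$$\frac1s=\frac1{2p}+\frac1n,\qquad\text{so that}\qquad 1\le\frac n2<s<p .$$
From now on constants depend only on $n,N,p$, unless stated otherwise.

**Lemma 2.** *There is $\delta=\delta(n,N)\in(0,1)$ with the following property. Let $u$ solve (1) in $Q_1$, with $\|f\|_{L^s(Q_1)}\le1$ and*
$$r^{2-n}\int_{Q_r(x)}(|\nabla u|+|E|)^2\le\delta^2 \tag{5}$$
*for every cube $Q_r(x)\subset Q_1$. Then $[u]_{C^{0,\alpha}(Q_{1/2})}\le C$ for some $\alpha=\alpha(n,N,p)\in(0,1)$.*

*Proof.* **One step of decay.** In this step all norms are taken on $Q_1$, and constants depend only on $n,N$.

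The mean over $z\in Q_1$ of $\|u-u(z)\|_{L^2}^2$ equals $2\|u-u_{Q_1}\|_{L^2}^2$. Choose a point $z$ where this quantity is at most its mean, and move $u(z)$ to $u_0$ by a rigid motion. Then $\|u-u_0\|_{L^2}\le C[u]_{Q_1}$ by (A). By (4), (5) and Cauchy–Schwarz,
$$\|F\|_{L^1}\le C\delta\,[u]_{Q_1}.$$
Extend $F$ and $g$ by zero, and put $v=\partial_k\Gamma*F_k+\Gamma*g$. Since $\Gamma\in W^{1,1}(Q_2)$,
$$\|v\|_{L^1}\le C\delta\,[u]_{Q_1}+C\|f\|_{L^1}.$$
The function $h=u-u_0-v$ solves $\mathcal Lh=0$ in $Q_1$. For $0<\theta\le\frac12$, (B) therefore gives
$$\begin{aligned}
\operatorname{osc}(u,Q_\theta)&\le C\theta\|h\|_{L^1}+C\theta^{-n}\|v\|_{L^1}\\
&\le C_0(\theta+\delta\theta^{-n})[u]_{Q_1}+C_0\theta^{-n}\|f\|_{L^1},
\end{aligned}$$
with $C_0=C_0(n,N)\ge1$. Fix $\theta=1/(4C_0)$ and $\delta=\theta^{n+1}$. The coefficient of $[u]_{Q_1}$ is then $\frac12$.

**Iteration.** Put $\gamma=2-n/s>0$. Rescaling a cube $Q_t(y)\subset Q_1$ to $Q_1$ preserves (5), and the new force has $L^s$ norm at most $t^\gamma$. Hence
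$$\operatorname{osc}(u,Q_{\theta t}(y))\le\tfrac12[u]_{Q_t(y)}+C_1t^\gamma .$$
Let $x\in Q_{1/2}$ and $r\le\frac12$. If $Q_{\theta t}(y)\subset Q_{\theta r}(x)$, then $|y-x|_\infty\le\theta(r-t)$, and so $Q_t(y)\subset Q_r(x)$. Taking the supremum over these cubes gives
$$[u]_{Q_{\theta r}(x)}\le\tfrac12[u]_{Q_r(x)}+C_1r^\gamma. \tag{6}$$

Choose $\alpha\in(0,1)$ with $\alpha\le\gamma$ and $\theta^\alpha\ge\frac34$. By (5) and Poincaré's inequality, $[u]_{Q_1}\le C$. So for some constant $K\ge4C_1$, the bound $[u]_{Q_r(x)}\le Kr^\alpha$ holds when $\theta/2\le r\le1/2$. By (6) this bound passes from $r$ to $\theta r$, so it holds for all $r\le\frac12$. Now apply (A). $\square$

## 5. The estimate at unit scale

**Lemma 3.** *Under the hypotheses of Lemma 2, there is $\rho=\rho(n,N,p)\in(0,1)$ such that $m\in W^{2,p}(Q_\rho)$ and*
$$\int_{Q_\rho}\big(|\nabla u|^{2p}+|\nabla^2m|^p\big)\le C .$$

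*Proof.* By a rigid motion, assume $u(0)=u_0$. By Lemma 2 we can fix $\rho\le\frac1{32}$ such that $|u-u_0|\le\frac12$ on $Q_{16\rho}$. Also $|E|\le1$ by (5). We apply (C) three times. Each time, Lemma 2 controls the modulus of continuity of the coefficients.

*The gradient of $m$.* The first equation of (1) reads
$$\operatorname{Div}(A\nabla m)=\operatorname{Div}T,\qquad A\xi=R\,\mathcal C(R^T\xi),\qquad T=R\,\mathcal CE. \tag{7}$$
Here $T$ is bounded, and $A$ is elliptic because $\langle A\xi,\xi\rangle=\langle\mathcal C(R^T\xi),R^T\xi\rangle$. So $\|\nabla m\|_{L^q(Q_{8\rho})}\le C_q$ for every $q<\infty$.

*The gradient of $R$.* Regard (3) as a linear system for $R$, with coefficient tensor $(X_k)_k\mapsto(X_kR^T)_k$. It is elliptic because $|R-I|\le\frac12$. Its right side is bounded in $L^s(Q_{8\rho})$ by the previous step. So (C) with $q=2p$ gives $\|\nabla R\|_{L^{2p}(Q_{4\rho})}\le C$.

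*The Hessian of $m$.* Let $Dw=(w(\cdot+\tau e_j)-w)/\tau$ with $0<\tau<\rho$. By (7),
$$\operatorname{Div}(A\nabla Dm)=\operatorname{Div}G\quad\text{in }Q_{2\rho},\qquad G=DT-(DA)\nabla m(\cdot+\tau e_j).$$
We have $|DA|+|DT|\le C|DR|$ and $2<p+1<2p$. By Hölder's inequality and the first two steps, $G$ is bounded in $L^{p+1}(Q_{2\rho})$ and $Dm$ is bounded in $L^2(Q_{2\rho})$, uniformly in $\tau$. So $\|\nabla Dm\|_{L^{p+1}(Q_\rho)}\le C$. Let $\tau\to0$. $\square$

## 6. Proof of the theorem

Now $E=\pi_nI$. For a cube $Q_r(x)\subset B_1$ with $r\le\varepsilon$, the left side of (5) is at most $C(n)\varepsilon^2$. Fix $\varepsilon\le1/(4\sqrt n)$ so small that this is at most $\delta^2$. Then $\varepsilon$ depends only on $n,N$, and $Q_\varepsilon(x)\subset B_1$ for all $x\in B_{3/4}$.

**Choice of scale.** For $x\in B_{3/4}$, let $r_x$ be the largest $r\in(0,\varepsilon]$ such that
$$r^{2s-n}\int_{Q_r(x)}|f|^s\le1. \tag{8}$$
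It exists because the left side is continuous in $r$ and tends to $0$ as $r\to0$. After rescaling $Q_{r_x}(x)$ to $Q_1$, the hypotheses of Lemma 3 hold. Put $H=|\nabla u|^{2p}+|\nabla^2m|^p$. Scaling back gives
$$\int_{Q_{\rho r_x}(x)}H\le Cr_x^{\,n-2p}. \tag{9}$$

Extend $f$ by zero, and let $\mathcal M$ be the uncentered maximal operator over cubes. Either $r_x=\varepsilon$, or equality holds in (8) at $r=r_x$. In both cases
$$r_x^{-2s}\le C\big(1+\mathcal M(|f|^s)\big)\quad\text{everywhere on }Q_{r_x}(x). \tag{10}$$

**Covering.** By Vitali's lemma there are countably many points $x_i\in B_{3/4}$, with $r_i=r_{x_i}$, such that the cubes $P_i=Q_{\rho r_i/5}(x_i)$ are disjoint and the cubes $Q_{\rho r_i}(x_i)$ cover $B_{3/4}$. Use (9), then (10), then the maximal theorem with exponent $p/s>1$:
$$\int_{B_{3/4}}H\le C\sum_i|P_i|\,r_i^{-2p}\le C\int_{B_1}\big(1+\mathcal M(|f|^s)\big)^{p/s}\le C\big(1+\|f\|_{L^p(B_1)}^p\big). \tag{11}$$

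Since $|\nabla m|^p+|\nabla^2m|^p\le1+H$, the bound for $m-\bar m$ in (2) follows from (11) and Poincaré's inequality. By (1),
$$|\Delta R|\le C(1+|\nabla u|^2)+|f|,$$
so (11) also gives $\|\Delta R\|_{L^p(B_{3/4})}\le C(1+\|f\|_{L^p(B_1)})$. As $R$ is bounded, the interior $W^{2,p}$ estimate for $\Delta$ completes the proof of (2).

**Smoothness.** Let $f=0$. Taking $p=2n$ in (2) gives $u\in C^{1,1/2}(B_{1/2})$. Suppose $u\in C^{\ell,1/2}_{\rm loc}(B_{1/2})$ for some $\ell\ge1$. Then $\Delta R\in C^{\ell-1,1/2}_{\rm loc}$ by (1), so $R\in C^{\ell+1,1/2}_{\rm loc}$. Schauder theory for (7) then gives $m\in C^{\ell+1,1/2}_{\rm loc}$. By induction, $u$ is smooth in $B_{1/2}$. $\square$
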